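# A short proof of the sharp Sobolev estimates for Burgers turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Boritchev's two-sided estimates for the Sobolev norms of solutions of the white-forced generalised Burgers equation. Once Oleinik's inequality is proved, one heat-kernel estimate gives all the upper bounds. The lower bounds follow from the energy balance, Hölder's inequality and one test function. The proof also gives the sharp upper bound in $W^{m,1}$, $m\ge2$, which the original theorem excludes. In two complements we remove the time averaging and derive the laws for the structure functions and the energy spectrum.

## 1. Introduction

### Setting

On $S=\mathbb R/\mathbb Z$ consider
$$du+\big(f(u)_x-\nu u_{xx}\big)\,dt=dw,\qquad u(0)=u_0,\qquad 0<\nu\le1. \tag{1}$$
The assumptions are those of [B]. The flux $f$ is smooth, it and its derivatives grow at most polynomially, and
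$$f''\ge\sigma>0,\qquad |f'(y)|\le C(1+|y|)^h\quad\text{for some }h\in[1,2).$$
The Wiener process $w$ takes values in smooth functions of zero mean, and $I_0:=\mathbf E|w(1)|_2^2>0$. Here $|\cdot|_p$ is the norm of $L^p(S)$. The datum $u_0$ is smooth, nonrandom and of zero mean. All estimates are uniform in $u_0$, so they extend by conditioning to random data independent of $w$.

We use three standard facts, which are also the starting point of the earlier proofs (see [DZ] and the preliminaries in [B, §1]).

* Equation (1) has a unique adapted solution. It has zero mean and is continuous in time with values in every $C^k(S)$. Hence $u-w$ is $C^1$ in time with values in every $C^k(S)$.
* For each $k$, all moments of $\max_{s\le2}\|w(s)\|_{C^k}$ are finite (Fernique's theorem).
* Itô's formula for $|u|_2^2$, with $\int u f(u)_x\,dx=0$, gives the energy balance
$$\mathbf E|u(t+T)|_2^2-\mathbf E|u(t)|_2^2+2\nu\int_t^{t+T}\mathbf E|u_x(s)|_2^2\,ds=I_0T. \tag{2}$$

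Write $\partial=\partial_x$ and $\gamma=\gamma(m,p)=\max(0,m-1/p)$. Constants, including those implicit in $\lesssim$ and $\sim$, may depend on $f$, the law of $w$ and the exponents $m,p,\alpha$. They never depend on $\nu,u_0,t,T$.

**Theorem 1.** *There is $T_0>0$, depending only on $f$ and the law of $w$, such that for all integers $m\ge0$, all $p\in[1,\infty]$ and all $\alpha>0$:*

**(a)** $\displaystyle \mathbf E\max_{s\in[t,t+1]}|\partial^mu(s)|_p^\alpha\lesssim\nu^{-\alpha\gamma}$ *for $t\ge1$;*

**(b)** $\displaystyle \frac1T\int_t^{t+T}\mathbf E|\partial^mu(s)|_p^\alpha\,ds\sim\nu^{-\alpha\gamma}$ *for $t\ge2$ and $T\ge T_0$;*

**(c)** *if $\gamma=0$, then* $\mathbf E|\partial^mu(t)|_p^\alpha\sim1$ *for $t\ge2$.*

### Earlier work

Biryuk [Bi], following a programme of Kuksin, proved sharp $H^m$ estimates for the unforced equation. The main theorem of Boritchev [B, §3.3] is Theorem 1 with later starting times and without the upper bounds for $p=1$, $m\ge2$. In those cases his method loses an arbitrarily small power of $\nu$. He deduced the laws for the structure functions and the spectrum predicted in [AFLV] and elsewhere.

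The most streamlined treatment I know is for $f(u)=u^2/2$. It is due to Boritchev and Kuksin [BK] and is presented in the surveys [K1, K2]. There the averaging window in the $H^m$ lower bounds may have any fixed positive length (see [GK, §2]).

These proofs share one route to the upper bounds. They apply Itô's formula in each $H^m$, estimate the nonlinearity by Gagliardo–Nirenberg inequalities, and solve a nonlinear differential inequality. To reach the full theorem, [B] adds a stopping-time argument for the maximum in time, and interpolation arguments that depend on the range of $(m,p,\alpha)$. The lower bound for $m=0$ comes last and needs a second differential inequality.

### What is new

Sections 2 and 3 contain the whole proof of Theorem 1. Two steps are kept from [B] and proved again here: the Oleinik–Kruzhkov maximum principle (Lemma 1) and the use of (2). The other steps are replaced as follows.

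1. **Upper bounds.** One linear estimate (Lemma 2) and one induction treat every $m$, every $p$, every moment and the maximum in time together. The argument is pathwise and includes $p=1$.
2. **Lower bounds for $m\ge1$.** All of them follow from (2) through two instances of Hölder's inequality, with no cases in $p$.
3. **Lower bounds for $\gamma=0$.** These follow directly from the fact that in a short time $\tau$ the noise moves $u$ by $\sqrt\tau$, while the drift moves it, in the weak sense, by $O(\tau)$.

The proof uses no Gagliardo–Nirenberg inequality, higher-order energy estimate, ODE comparison or stopping time. Using Duhamel's formula on the viscous time scale, as in Lemma 2, is a classical device in deterministic vanishing-viscosity theory (see, for example, [BB]). The observation here is that it replaces all the higher-order stochastic estimates.

Sections 4 and 5 are not needed for Theorem 1. Section 4 shows that all the estimates hold at each fixed large time, which to my knowledge is new. Section 5 gives a short derivation of the turbulence laws of [B, §4]. We do not discuss the separate results of [B, §5] on the stationary measure.

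## 2. Upper bounds

Fix $t\ge1$. Shift time so that $[t-1,t+1]$ becomes $[0,2]$, and replace $w$ by its increment from the start of this interval. We work with a fixed realisation of the noise. The letter $K$ denotes any quantity of the form
$$K=C\Big(1+\max_{s\in[0,2]}\|w(s)\|_{C^k}\Big)^k,$$
where $C$ and $k$ are nonrandom and independent of $\nu,u_0,t$. It may change from line to line. Every moment of $K$ is bounded uniformly in $\nu,u_0,t$.

Put
$$v=u-w,\qquad \mathcal L=\partial_s+f'(u)\,\partial-\nu\partial^2 .$$
Differentiating $v_s=\nu u_{xx}-f(u)_x$ in $x$ gives
$$\mathcal L\,\partial^mv=\nu\,\partial^{m+2}w-f'(u)\,\partial^{m+1}w-R_m,\qquad R_m:=\partial^{m+1}\big(f(u)\big)-f'(u)\,\partial^{m+1}u. \tag{3}$$
In particular $R_0=0$ and $R_1=f''(u)u_x^2$.

A smooth function $g$ of zero mean on $S$ has a zero, and $\int g_x=0$. Therefore
$$|g|_\infty\le|g_x|_1=2\int (g_x)^+\le2\max g_x. \tag{4}$$

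**Lemma 1 (Oleinik's inequality).** *We have $s\,u_x\le K$ on $[0,2]\times S$.*

*Proof.* Let $N=\max_{[0,2]\times S}s\,v_x$. It suffices to show $N\le K$, so assume $N>0$. By (4), $s|u|\le2N+K$ everywhere.

At a point where the maximum is attained we have $s>0$ and
$$0\le\mathcal L(sv_x)=v_x+s\mathcal Lv_x.$$
Multiply by $s$ and use (3) with $m=1$. At that point,
$$\sigma(su_x)^2\le N+Ks^2(1+|u|)^h=N+Ks^{2-h}(s+s|u|)^h\le K(1+N)^h.$$
Also $N\le|su_x|+K$ there. Thus $(1+N)^2\le K(1+N)^h$, and $h<2$ gives $N\le K$. ∎

From now on $a\in(0,1)$ is arbitrary, and $K$ may depend on $a$ and on the orders of the derivatives involved. Lemma 1, (4) and the polynomial growth of $f^{(j)}$ give
$$\max_x u_x,\quad |u|_\infty,\quad |u_x|_1,\quad |f^{(j)}(u)|_\infty\ \le K\qquad\text{for }s\in[a,2]. \tag{5}$$

The next lemma says that one derivative costs a factor $1/\nu$, in every $L^p$.

**Lemma 2.** *Let $p\in[1,\infty]$ and $\|g\|=\max_{s\in[a,2]}|g(s)|_p$. Let $B=1+\max_{[a,2]\times S}|f'(u)|$. If $g\in C^1([a,2];C^2(S))$ and $g(a)=0$, then*
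$$\|g_x\|\le 8B\nu^{-1}\|g\|+\|\mathcal Lg\|.$$

*Proof.* The operator $e^{\nu r\partial^2}$ is convolution on $\mathbb R$ with a Gaussian whose derivative has $L^1$ norm $(\pi\nu r)^{-1/2}$. So $\partial e^{\nu r\partial^2}$ has norm at most $(\nu r)^{-1/2}$ on $L^p(S)$.

Given $s\in[a,2]$ and $\tau>0$, put $s_0=\max(a,s-\tau)$. Duhamel's formula reads
$$g(s)=e^{\nu(s-s_0)\partial^2}g(s_0)+\int_{s_0}^se^{\nu(s-r)\partial^2}\big(\mathcal Lg-f'(u)g_x\big)(r)\,dr.$$
Either $s-s_0=\tau$ or $g(s_0)=0$. In both cases, differentiating in $x$ gives
$$|g_x(s)|_p\le(\nu\tau)^{-1/2}\|g\|+2(\tau/\nu)^{1/2}\big(\|\mathcal Lg\|+B\|g_x\|\big).$$
Take $\tau=\nu/(16B^2)$ and maximise over $s$. The right side is at most $4B\nu^{-1}\|g\|+\frac12\|\mathcal Lg\|+\frac12\|g_x\|$, and we absorb the last term. ∎

**Proof of Theorem 1(a).** We show by induction on $m$ that
$$\max_{[a,2]}|\partial^mu|_p\le K\nu^{-\gamma(m,p)}\qquad\text{for all }a\in(0,1),\ p\in[1,\infty]. \tag{6}$$
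Taking moments then gives (a).

Apply Lemma 2 to $g=(s-a)\partial^mv$, for which $\mathcal Lg=\partial^mv+(s-a)\mathcal L\partial^mv$. By (3) and (5), and since $s-a\ge a$ on $[2a,2]$,
$$\max_{[2a,2]}|\partial^{m+1}u|_p\le K\max_{[a,2]}\Big(\nu^{-1}\big(1+|\partial^mu|_p\big)+|R_m|_p\Big). \tag{7}$$
As $a$ is arbitrary, the passage from $a$ to $2a$ loses nothing.

For $m=0$, (6) is contained in (5). Since $R_0=0$, (7) then gives $|u_x|_\infty\le K/\nu$. Hence
$$|u_x|_p\le|u_x|_1^{1/p}|u_x|_\infty^{1-1/p}\le K\nu^{1/p-1},$$
which is (6) for $m=1$.

Suppose (6) holds up to order $m\ge1$. By the chain rule, $R_m$ is a linear combination of products
$$f^{(k)}(u)\,\partial^{j_1}u\cdots\partial^{j_k}u,\qquad 1\le j_i\le m,\qquad j_1+\dots+j_k=m+1.$$
Estimate $\partial^{j_1}u$ in $L^p$ and the other factors in $L^\infty$. This gives $|R_m|_p\le K\nu^{1/p-(m+1)}$. Now (7) gives (6) at order $m+1$. ∎

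## 3. Lower bounds

Let $\langle\cdot\rangle$ denote either the average $\frac1T\int_t^{t+T}\mathbf E(\cdot)\,ds$ or the expectation at a fixed time $t$, where $t\ge2$. Both are integrals against a probability measure.

Call a quantity $X\ge0$ *tame* if $\langle X^\alpha\rangle\lesssim1$ for all $\alpha>0$, and *of order one* if $\langle X^\alpha\rangle\sim1$ for all $\alpha>0$. Sums, products and positive powers of tame quantities are tame. By (a), all the quantities
$$X_{m,p}=\nu^{\gamma(m,p)}|\partial^mu|_p$$
are tame. We must show that they are of order one.

**Lemma 3.** *If $X$ and $Y$ are tame and $\langle XY\rangle\gtrsim1$, then both are of order one.*

*Proof.* For $0<\alpha\le2$, the Cauchy–Schwarz inequality gives
$$1\lesssim\langle XY\rangle^2\le\langle X^\alpha\rangle\langle X^{2-\alpha}Y^2\rangle\lesssim\langle X^\alpha\rangle.$$
For $\alpha>2$ use Jensen's inequality. The same applies to $Y$. ∎

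**Proof of Theorem 1(b) for $m\ge1$.** Use the time average. By (2) and (a),
$$2\langle X_{1,2}^2\rangle\ge I_0-T^{-1}\mathbf E|u(t+T)|_2^2\ge I_0-C/T\ge I_0/2$$
for $T\ge T_0:=2C/I_0$. If $1/p+1/q=1$, then
$$X_{1,2}^2\le X_{1,p}\,X_{1,q},\qquad\qquad X_{m,\infty}^2\le X_{m+1,p}\,X_{m,q}\quad(m\ge1). \tag{8}$$
Indeed, in each inequality the powers of $\nu$ on the two sides agree. The first is then Hölder's inequality. For the second, $g=\partial^mu$ has a zero on the circle, so
$$|g|_\infty^2\le\tfrac12\int|(g^2)_x|\le|g_x|_p\,|g|_q.$$

By Lemma 3 and the first inequality in (8), every $X_{1,p}$ is of order one. By Lemma 3 and the second, if $X_{m,\infty}$ is of order one, then so is every $X_{m+1,p}$. Induction on $m$ finishes the proof. ∎

**Proof of Theorem 1(c), and hence of (b) for $m=0$.** Write $(\cdot,\cdot)$ for the $L^2$ product. Fix a smooth $\varphi$ with $\mathbf E(w(1),\varphi)^2>0$. For $t\ge2$ and $0<\tau\le1$,
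$$(u(t),\varphi)=\underbrace{(u(t-\tau),\varphi)}_{\xi}+\underbrace{(w(t)-w(t-\tau),\varphi)}_{G}+\int_{t-\tau}^t\big[(f(u),\varphi_x)+\nu(u,\varphi_{xx})\big]\,ds.$$
The variable $G$ is a centred Gaussian independent of $\xi$. Therefore
$$\mathbf E|\xi+G|=\tfrac12\mathbf E\big(|\xi+G|+|\xi-G|\big)\ge\mathbf E|G|=c\sqrt\tau.$$
By (5), the expected modulus of the integral is at most $C\tau$. Thus
$$|\varphi|_\infty\,\mathbf E|u(t)|_1\ge c\sqrt\tau-C\tau,$$
and a small fixed $\tau$ gives $\mathbf E|u(t)|_1\gtrsim1$.

The norms with $\gamma=0$ are $|u|_p$ and $|u_x|_1$. They are tame and at least $|u|_1$, so Lemma 3 with $Y=1$ applies. ∎

This completes the proof of Theorem 1.

## 4. Complement: time averaging is unnecessary

**Theorem 2.** *There is $T_1\ge2$, depending only on $f$ and the law of $w$, such that for all $m\ge0$, $p\in[1,\infty]$ and $\alpha>0$,*
$$\mathbf E|\partial^mu(t)|_p^\alpha\sim\nu^{-\alpha\gamma},\qquad t\ge T_1.$$

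A smooth solution of the unforced inviscid equation satisfies $u=u_0(x-sf'(u))$, and this relation must fail at large times. We show by the maximum principle that its failure forces $-\nu u_x$ to be of order one somewhere. We use the maximum principle in the following form: if $\mathcal L\theta\le b$ for a constant $b$, then $\theta(s,x)\le\max\theta(0,\cdot)+bs$.

**Lemma 4.** *For every $A\ge1$ there are $T_*,\varepsilon,c>0$, depending only on $A$ and $f$, with the following pathwise property. If*
$$\max u_x(0)\le A,\qquad \max u(0)\ge1/A,\qquad \nu\le\varepsilon,\qquad\max_{[0,T_*]}\|w\|_{C^3}\le\varepsilon,$$
*then $\nu|u_x(T_*)|_\infty\ge c$.*

*Proof.* Put $T_*=4A/\sigma$ and let $\varepsilon\le1$. Constants in this proof depend only on $A$ and $f$. We keep the notation $v$ and $\mathcal L$ of Section 2.

By (4), $|u(0)|\le2A$. As long as $|v|\le2A+1$, (3) gives $|\mathcal Lv|\le C\varepsilon$, and hence $|v|\le2A+CT_*\varepsilon$. For small $\varepsilon$, continuity therefore gives $|v|\le2A+1$ on all of $[0,T_*]$.

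On the interval of length $1/(2A^2)$ to the left of a maximum point of $u(0)$, we have $u(0)\ge1/(2A)$. Choose a smooth periodic $\psi\le1/(2A)$ that equals $-2A$ outside this interval and equals $1/(2A)$ at its midpoint $y_0$. Then $\psi\le u(0)$. We can take $\psi$ to be a translate of a function depending only on $A$.

Set
$$\Phi(s,x,r)=\psi\big(x-sf'(r)\big)-r,\qquad\theta(s,x)=\Phi\big(s,x,v(s,x)\big).$$
Since $\Phi_s+f'(r)\Phi_x=0$, the chain rule gives
$$\mathcal L\theta=\big(f'(u)-f'(v)\big)\Phi_x+\Phi_r\,\mathcal Lv-\nu\big(\Phi_{xx}+2\Phi_{xr}v_x+\Phi_{rr}v_x^2\big)\le C_1(\varepsilon+\nu u_x^2).$$
By (3), $\mathcal L(\nu v_x)\le C\varepsilon-\sigma\nu u_x^2$. With $D=C_1/\sigma$ we obtain $\mathcal L(\theta+D\nu v_x)\le C\varepsilon$. At $s=0$ we have $\theta+D\nu v_x\le DA\varepsilon$. The maximum principle now gives
$$\theta(T_*,x)\le-D\nu\,u_x(T_*,x)+C\varepsilon\qquad\text{for all }x. \tag{9}$$

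It remains to find a point where $\theta(T_*,\cdot)$ is not small. Let $x_0$ be a zero of $v(T_*)$, and put $z(x)=x-T_*f'(v(T_*,x))$ for $x\in\mathbb R$. Then $z(x_0+1)=z(x_0)+1$. By continuity there is $x\in[x_0,x_0+1]$ with $z(x)\in[z(x_0),z(x_0)+1]$ and $z(x)\equiv y_0\pmod 1$. At this point,
$$\sigma T_*|v(T_*,x)|\le T_*\big|f'(v(T_*,x))-f'(0)\big|=\big|(x-x_0)-(z(x)-z(x_0))\big|\le1.$$
Hence $\theta(T_*,x)\ge\frac1{2A}-\frac1{4A}$. For small $\varepsilon$, (9) yields $-D\nu u_x(T_*,x)\ge1/(8A)$. ∎

**Proof of Theorem 2.** We use a time interval on which the noise is small, a device familiar from [IK].

Let $t\ge2$. Since $\frac12|u|_1\le\max u\le|u|_\infty$, Theorem 1(c) and the Paley–Zygmund inequality give constants $c,\rho>0$ with $\mathbf P(\max u(t)\ge c)\ge2\rho$. By (5) and Markov's inequality, we can fix $A\ge\max(1,1/c)$ with $\mathbf P(\max u_x(t)>A)\le\rho$. So $u(t)$ satisfies the first two hypotheses of Lemma 4 with probability at least $\rho$.

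The increment $w(t+\cdot)-w(t)$ is independent of $u(t)$. It satisfies the last hypothesis with a positive probability that does not depend on $t$. Indeed, by separability, the law of $w$ gives positive mass to some ball of radius $\varepsilon/2$ in $C([0,T_*];C^3)$. If two independent copies $w',w''$ lie in that ball, then $(w'-w'')/\sqrt2$ has norm at most $\varepsilon$, and this process has the law of $w$.

Lemma 4 now gives $\mathbf EX_{1,\infty}(t+T_*)\gtrsim1$ when $\nu\le\varepsilon$. When $\nu>\varepsilon$, the same follows from $X_{1,\infty}\ge\varepsilon|u|_1$ and Theorem 1(c).

Put $T_1=T_*+2$, and let $\langle\cdot\rangle$ be the expectation at a fixed time $t\ge T_1$. By Lemma 3, $X_{1,\infty}$ is of order one. The second inequality in (8) and Lemma 3 then show, by induction, that $X_{m,p}$ is of order one for all $m\ge1$ and all $p$. The case $m=0$ is Theorem 1(c). ∎

## 5. Complement: structure functions and spectrum

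Let $\langle\cdot\rangle$ be either the average in Theorem 1(b) or the expectation at a fixed time $t\ge T_1$. Write $\delta_\ell u=u(\cdot+\ell)-u$, and let $\hat u_n$ be the Fourier coefficients of $u$. Constants below do not depend on $\ell$ or $k$. For time averages, the following is the main content of [B, §4].

**Theorem 3.** *There is $\ell_0\in(0,1]$, depending only on $f$ and the law of $w$, with the following properties.*

**(i)** *For $0<\ell\le\ell_0$ and $p,\alpha>0$, with $\mu=\min(1,\ell/\nu)$,*
$$\Big\langle\Big(\int|\delta_\ell u|^p\,dx\Big)^\alpha\Big\rangle\sim\begin{cases}\ell^{\alpha p},&p\le1,\\ (\ell\mu^{p-1})^\alpha,&p\ge1.\end{cases}$$

**(ii)** *Fix $\Lambda\ge1$ and then a sufficiently large $M$. Let $e_k$ be the mean of $|\hat u_n|^2$ over $k/M\le|n|\le Mk$. Then $\langle e_k^\alpha\rangle\sim k^{-2\alpha}$ for $1/\ell_0\le k\le\Lambda/\nu$ and $\alpha>0$, with constants depending also on $\Lambda$ and $M$.*

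*Proof.* **Second moment.** We first show that $S_2(\ell):=\langle|\delta_\ell u|_2^2\rangle\gtrsim\ell\mu$. Taylor's formula gives $|\delta_ru-ru_x|_2\le r^2|u_{xx}|_2$. By Theorem 1 or Theorem 2,
$$S_2(r)^{1/2}\ge c\,r\nu^{-1/2}-Cr^2\nu^{-3/2}.$$
So there is a constant $\kappa\in(0,1]$ such that $S_2(r)\gtrsim r^2/\nu$ for $r\le\kappa\nu$. This settles the case $\ell\le\kappa\nu$.

If $\ell>\kappa\nu$, write $\ell=nr$ with $n$ an integer and $r\in[\kappa\nu/2,\kappa\nu]$. Put $N=\max_x u_x$, which is tame by (5). Then
$$N\ell-\delta_\ell u(x)=\sum_{j=0}^{n-1}\big(Nr-\delta_ru(x+jr)\big).$$
The summands are nonnegative, so the square of the sum is at least the sum of the squares. Increments have zero mean, so integration in $x$ gives
$$N^2\ell^2+|\delta_\ell u|_2^2\ge n|\delta_ru|_2^2.$$
Hence $S_2(\ell)\ge c\ell-C\ell^2\gtrsim\ell$ for $\ell\le\ell_0$, if $\ell_0$ is small enough.

**Proof of (i).** For $1\le p\le\infty$ put $Y_p=\ell^{-1/p}\mu^{1/p-1}|\delta_\ell u|_p$. These quantities are tame, because
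$$Y_1\le X_{1,1},\qquad Y_\infty\le2X_{0,\infty}+X_{1,\infty},\qquad Y_p\le Y_1^{1/p}Y_\infty^{1-1/p}.$$
We have just shown that $\langle Y_2^2\rangle\gtrsim1$. Since $Y_2^2\le Y_pY_q$ for $1/p+1/q=1$, Lemma 3 shows that every $Y_p$ is of order one.

For $p<1$ put $Z=\ell^{-p}\int|\delta_\ell u|^p$. By Jensen's inequality $Z\le Y_1^p$, so $Z$ is tame. Since $\delta_\ell u\le N\ell$,
$$Y_1=\frac2\ell\int(\delta_\ell u)^+\le2N^{1-p}Z.$$
By Lemma 3, $Z$ is of order one.

**Proof of (ii).** We follow [B]. Integration by parts gives $|\hat u_n|\le X_{1,1}/(2\pi|n|)$, so $k^2e_k$ is tame. By (i) and Parseval's identity,
$$\frac{c}{\Lambda k}\le S_2(1/k)=4\sum_n\sin^2(\pi n/k)\,\langle|\hat u_n|^2\rangle.$$
By the bound on $\hat u_n$, the terms with $|n|<k/M$ or $|n|>Mk$ contribute at most $C/(Mk)$, with $C$ independent of $M$. For large $M$ the remaining terms therefore contribute at least $c/(2\Lambda k)$. There are at most $2Mk$ of them, so $\langle k^2e_k\rangle\gtrsim1$. Lemma 3 concludes the proof. ∎

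## References

[AFLV] E. Aurell, U. Frisch, J. Lutsko, M. Vergassola, *On the multifractal properties of the energy dissipation derived from turbulence data*, J. Fluid Mech. 238 (1992), 467–486.

[B] A. Boritchev, *Sharp estimates for turbulence in white-forced generalised Burgers equation*, Geom. Funct. Anal. 23 (2013), 1730–1771; arXiv:1201.5567. Section numbers refer to the arXiv version.

[BB] S. Bianchini, A. Bressan, *Vanishing viscosity solutions of nonlinear hyperbolic systems*, Ann. of Math. 161 (2005), 223–342.

[Bi] A. Biryuk, *Spectral properties of solutions of the Burgers equation with small dissipation*, Funct. Anal. Appl. 35 (2001), 1–12.

[BK] A. Boritchev, S. Kuksin, *One-Dimensional Turbulence and the Stochastic Burgers Equation*, Math. Surveys Monogr. 255, Amer. Math. Soc., 2021.

[DZ] G. Da Prato, J. Zabczyk, *Stochastic Equations in Infinite Dimensions*, Cambridge Univ. Press, 1992; and *Ergodicity for Infinite Dimensional Systems*, Cambridge Univ. Press, 1996, Chapter 14.

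[GK] P. Gao, S. Kuksin, *Weak and strong versions of the Kolmogorov 4/5-law for stochastic Burgers equation*, arXiv:2209.14288.

[IK] R. Iturriaga, K. Khanin, *Burgers turbulence and random Lagrangian systems*, Comm. Math. Phys. 232 (2003), 377–428.

[K1] S. Kuksin, *Kolmogorov's theory of turbulence and its rigorous 1d model*, arXiv:2101.03761.

[K2] S. Kuksin, *Stochastic 1d Burgers equation as a model for hydrodynamical turbulence*, arXiv:2310.10105.
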